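\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\gL}{\gamma_{Lg}}

\title{Sharp upper bounds\\ on the game L-domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bre\v sar et al.\ conjectured that the game L-domination number of an $n$-vertex graph is at most $6n/7$. We show that this fails even for trees, and we determine the correct constants. The bound $7n/8$ holds if every component has at least three vertices, and it improves to $19n/22$ if the graph is also connected. Both bounds are attained by infinitely many graphs. We also prove the conjectured bound $6n/7$ for those of these graphs that have no adjacent support vertices, in particular for all graphs of minimum degree at least two.
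\end{abstract}

\section{Introduction}

The domination game of Bre\v sar, Klav\v zar, and Rall \cite{BKR} and the total domination game of Henning, Klav\v zar, and Rall \cite{HKR} belong to a family of five games that differ in their use of open and closed neighborhoods. The other three members, the Z-, L-, and LL-domination games, were defined in \cite{ZL} and compared further in \cite{BIK}. The book \cite{book} gives an account of the area.

This paper determines the best possible linear upper bounds on the length of the L-domination game, both for general and for connected graphs.

\paragraph{Standard definitions.}
All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex $v$, and $N(D)=\bigcup_{v\in D}N(v)$. A \emph{leaf} is a vertex of degree $1$, and its neighbor is a \emph{support}. Throughout the paper, a vertex \emph{dominates} its neighbors but not itself. The \emph{total domination number} $\gamma_t(G)$ is the least size of a set $D$ with $N(D)=V(G)$.

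A \emph{support pair} is a component of order $2$ in the subgraph induced by the supports. We denote by $q(G)$ the number of support pairs of $G$, and by $p(G)$ the number of components of $G$ isomorphic to the path $P_4$.

\paragraph{L-domination game.}
Two players, Dominator and Staller, take turns playing vertices of a graph $G$ without isolated vertices. If $D$ is the set of vertices played so far, then $v$ is \emph{playable} if
$$v\notin D \qquad\text{and}\qquad N[v]\setminus N(D)\neq\emptyset .$$
The game stops when no vertex is playable, which happens exactly when $N(D)=V(G)$. Dominator aims at a short game and Staller at a long one. The number of moves under optimal play is the \emph{game L-domination number} $\gL(G)$ if Dominator starts, and it is denoted by $\gL'(G)$ if Staller starts.

\paragraph{6/7-conjecture.}
The extremal problem is solved for the two classical games. Versteegen \cite{V} proved the bound $3n/5$ for the domination game on graphs without isolated vertices. Portier and Versteegen \cite{PV34} proved the bound $3n/4$ for the total domination game on graphs whose components have order at least $3$. The L-domination game lasts at least as long as each of these games \cite{ZL}. The corresponding conjecture was made by Bre\v sar, Bujt\'as, Gologranc, Klav\v zar, Ko\v smrlj, Marc, Patk\'os, Tuza, and Vizer \cite{ZL}. Since $\gL(K_2)=2$, we state it with the trivial exception of $K_2$-components removed.

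\begin{conjecture}\label{conj}
If $G$ has order $n$ and each of its components has at least three vertices, then $\gL(G)\le 6n/7$.
\end{conjecture}

It follows from \cite{ZL} that $\gL(G)\le 2\gamma_t(G)-1$, which settles the case of graphs with small total domination number. We know of no earlier bound $cn$ with $c<1$ for the whole class, or even for trees.

Theorems~\ref{thm:main} and~\ref{thm:sharp} show that Conjecture~\ref{conj} is false. The correct constant is $7/8$ in general, and it is $19/22$ for connected graphs and for trees. The smallest connected counterexample has $22$ vertices. Support pairs are the only obstruction, as we prove the sharp inequality $\gL(G)\le 6n/7+q(G)/14$.

\paragraph{Our approach.}
We adapt the potential function argument with which Bujt\'as \cite{B20} bounded the game domination number by $5n/8$; the underlying weighting method is from \cite{B15}. Several ideas come from \cite{B20}: the game is divided into phases that treat the leaves first, blue vertices near leaves keep a larger weight, parts that are finished by one move get a discount, and the potential function is replaced by a smaller one during the game. Averaging over several consecutive moves follows Portier and Versteegen \cite{PV12}.

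The new difficulty is that Staller can play an undominated vertex which dominates nothing. These moves are most harmful near adjacent supports. We handle them by redistributing the weights inside disjoint groups of vertices before the game starts. Some groups need one additional unit of weight, and their sizes explain the constants $7/8$ and $19/22$.

\paragraph{Structure of the paper.}
Section~\ref{sec:2} fixes the terminology and constructs the groups. The upper bounds are proved in Section~\ref{sec:3}, and the extremal graphs are given in Section~\ref{sec:4}. Section~\ref{sec:5} treats the game started by Staller.

\section{Preliminaries}\label{sec:2}

In Sections~\ref{sec:2} and~\ref{sec:3}, every component of $G$ has order at least $3$, so no support is a leaf. For each support $s$ we fix one adjacent leaf $\ell(s)$, called its \emph{marked leaf}. A vertex is \emph{ordinary} if it is neither a support nor a marked leaf.

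A \emph{position} is given by the set $D$ of played vertices, and the vertices of $N(D)$ are \emph{dominated}. We write $d_U(v)$ for the number of undominated neighbors of $v$. A playable vertex $v$ with $d_U(v)=0$ is \emph{idle}, and so is the move that plays it. Thus an idle vertex is unplayed and undominated.

\begin{definition}
In a given position, an ordinary vertex is
\begin{itemize}
\item \emph{white} if it is undominated and unplayed;
\item \emph{green} if it is undominated and played;
\item \emph{blue} if it is dominated and playable;
\item \emph{red} if it is dominated and not playable.
\end{itemize}
Supports and marked leaves are not colored.
\end{definition}

The following facts are immediate from the definitions.

\begin{obs}\label{obs:1}
\mbox{}
\begin{itemize}
\item[$(i)$] Every neighbor of an undominated vertex is playable. In particular, a support is playable until it is played, and it is never idle.
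\item[$(ii)$] A vertex that is not playable never becomes playable again.
\item[$(iii)$] No ordinary vertex is adjacent to a marked leaf. An ordinary vertex with an ordinary neighbor has degree at least $2$.
\item[$(iv)$] If a move makes a vertex $v$ idle, then it dominates a neighbor of $v$ that was undominated and unplayed.
\end{itemize}
\end{obs}

Before the game starts, we assign to some vertices one of five \emph{roles}: hub, relay, anchor, satellite, or sponsor. We also collect these vertices into disjoint \emph{groups}. A marked leaf is always put into the group of its support, if there is one. Let $K$ be the subgraph induced by the supports.

\medskip
\textit{Step 1.} In each component of $K$ of order at least $3$, choose a spanning forest whose trees have order at least $3$, with as few edges as possible. Let $T$ be one of these trees. Let $z$ be a centroid of $T$, so that each component of $T-z$ has at most $|V(T)|/2$ vertices. Then $T-z$ has at least two components. Each of them has order at most $2$, since otherwise the edge joining it to $z$ could be deleted from the forest.

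If $T-z$ has no edges, then $z$ is an \emph{anchor}. Otherwise $z$ is a \emph{hub}, and in each two-vertex component of $T-z$ the vertex joined to $z$ in $T$ is a \emph{relay}. In both cases, the remaining vertices of $T$ are \emph{satellites}. The tree $T$ forms one group.

\medskip
\textit{Step 2.} In each $P_4$-component of $G$, one support is an anchor and the other is a satellite. The component forms one group.

\medskip
\textit{Step 3.} Every remaining support pair is joined by an edge to an ordinary vertex. Fix one such edge, and call its ends the \emph{head} and the \emph{host} of the pair, the host being the ordinary vertex. The vertex of the pair other than the head is a satellite.

Process the hosts in any order. Suppose that $c$ is the host of $r\ge1$ pairs and is adjacent to $j$ isolated vertices of $K$ that have no role yet.
\begin{itemize}
\item If $2r+3j\ge 11$, then $c$ is a hub, the $r$ heads are relays, and the $j$ supports are satellites. The group is formed by $c$, the $r$ pairs, and the $j$ supports.
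\item If $2r+3j\le 10$, then $c$ is a \emph{sponsor} and the $r$ heads are anchors. The group is formed by $c$ and the $r$ pairs.
\end{itemize}

A support that has no role after Step~3 is \emph{free}. The construction gives the following properties.

\begin{obs}\label{obs:2}
\mbox{}
\begin{itemize}
\item[$(i)$] Every hub is adjacent to a relay, every relay to a hub, and every anchor to a satellite. Every satellite and every sponsor is adjacent to a hub, a relay, or an anchor.
\item[$(ii)$] The neighbors of a free support are its marked leaf and one or more ordinary vertices.
\item[$(iii)$] A sponsor is adjacent to at most two free supports.
\end{itemize}
\end{obs}

An undominated free support is \emph{intact} if it is unplayed, and \emph{open} if it is played. An open support is \emph{settled} if $d_U(v)=1$ for each of its neighbors $v$. For an ordinary vertex $v$, let $k(v)$ be the number of its intact neighbors. Neither $k(v)$ nor $d_U(v)$ increases during the game, and $k(v)=0$ if $v$ is green.

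\section{Proof of the upper bounds}\label{sec:3}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a graph of order $n$ in which every component has at least three vertices. Then
$$\gL(G)\le \min\left\{\frac{12n+q(G)}{14},\ \frac{19n+p(G)}{22}\right\}.$$
\end{thm}

\Proof We use two weight functions. The function $F$ is given by the next table.

\begin{center}
\begin{tabular}{l|c}
Type of $v$ & $F(v)$\\ \hline
Unplayed support & $14$\\
Marked leaf of an undominated support & $10$\\
Idle marked leaf & $7$\\
Any other support or marked leaf & $0$\\ \hline
White & $12$\\
Blue with $k(v)\ge3$ & $12$\\
Blue with $k(v)\in\{1,2\}$ and $d_U(v)\ge2$ & $10$\\
Blue whose only undominated neighbor is an open support & $4$\\
Any other blue vertex & $8$\\
Green & $4$\\
Red & $0$
\end{tabular}
\end{center}

The function $f$ agrees with $F$ on the vertices outside the groups. A vertex in a group has the following $f$-weight while it is playable, and $f$-weight $0$ afterwards.

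\begin{center}
\begin{tabular}{l|c|c}
Role of $v$ & $f(v)$ & $f(\ell(v))$, if $v$ is a support\\ \hline
Hub & $24$ & $4$\\
Relay & $21$ & $4$\\
Anchor & $21$ & $7$\\
Satellite & $14$ & $7$\\
Sponsor adjacent to a free support & $10$ & \\
Any other sponsor & $8$ &
\end{tabular}
\end{center}

By inspection of the tables, no move increases $f(v)$ or $F(v)$ for any vertex $v$. Hence we may bound the effect of a move from below by looking at selected vertices only. The sums of the weights in position $D$ are denoted by $f(D)$ and $F(D)$. Put
$$e=\min\left\{q(G),\ p(G)+\left\lfloor\frac{n-4p(G)}{11}\right\rfloor\right\}.$$

\begin{claim}\label{cl:start}
$f(\emptyset)\le 12n+e$.
\end{claim}
\Proof At the start, an ordinary vertex outside the groups has weight $12$, and a free support together with its marked leaf has weight $24$. Define the \emph{excess} of a group $X$ as its initial weight minus $12|X|$.

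Consider a group from Step~1 in which $T-z$ has $\alpha$ components of order $1$ and $\beta$ components of order $2$. Its excess is $4-3\alpha-2\beta$, which is not positive as $\alpha+\beta\ge2$. A group from Step~2 has excess $1$.

A group from Step~3 with a hub has excess $12-2r-3j\le1$. Equality requires $(r,j)=(1,3)$ or $(4,1)$, and then the group has $11$ or $19$ vertices. If the host is a sponsor adjacent to a free support, then $j\ge1$, so $r\le3$ and the excess is $r-2\le 1$. For any other sponsor, $r\le5$ and the excess is $r-4\le1$. In the last two cases, excess $1$ means that the group has $13$ or $21$ vertices.

Thus every group has excess at most $1$. A group of excess $1$ contains a support pair, and it is a $P_4$-component or has at least $11$ vertices. As the groups are disjoint, at most $e$ of them have excess $1$.
\smallqed
\medskip

A position belongs to the first of the following phases whose condition it satisfies.
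\begin{description}
\item[Phase 1:] Some hub, relay, or anchor, or the marked leaf of such a vertex, is playable.
\item[Phase 2:] Some white vertex has an intact neighbor.
\item[Phase 3:] There is an intact support, an idle marked leaf, or an open support that is not settled.
\item[Phase 4:] All other positions.
\end{description}

The \emph{surplus} $\sigma(v)$ of a move $v$ is the decrease it causes in the potential, minus $14$. A \emph{block} is a nonempty sequence of consecutive moves that starts with a move of Dominator and either has even length or finishes the game. The potential is $f$ for blocks that start in Phase~1, and $F$ for all other blocks. Dominator \emph{secures} $t$ in a position if, moving first, he can force a block of total surplus at least $t$.

We will show that he secures $0$ in every position in which the game is not over. The final reply of Staller in a planned block is always estimated by a nonpositive number, so our estimates also hold if the game ends just before that reply.

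\subsection{Phase 1}

\begin{claim}\label{cl:ph1}
Dominator secures $0$ in every position of Phase~1.
\end{claim}
\Proof Every playable vertex has $f$-weight at least $4$. Moreover, every move decreases $f$ by at least $7$, unless it plays the marked leaf of a hub or a relay. Here we use that playing a blue vertex of weight $4$ also removes the weight $10$ of a marked leaf.

Suppose first that a hub, or the marked leaf of a hub or a relay, is playable. It suffices to find a move that decreases $f$ by at least $24$. A playable hub is such a move, so assume that no hub is playable. Then all relays are dominated, by Observations~\ref{obs:1}(i) and~\ref{obs:2}(i).

If the marked leaf of a relay $s$ is playable, then this leaf is undominated, and playing $s$ decreases $f$ by at least $21+4$. If the marked leaf of a hub $z$ is playable, then $z$ is a played support and must be undominated. An adjacent relay is therefore playable. Playing it makes $\ell(z)$ unplayable, and again $f$ decreases by at least $21+4$.

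In the remaining case every later move decreases $f$ by at least $7$, so a decrease of $21$ suffices. If a relay or an anchor is playable, Dominator plays it. Otherwise some played anchor $a$ has a playable marked leaf, and hence $a$ is undominated. Playing an adjacent satellite decreases $f$ by at least $14+7$.
\smallqed

\begin{claim}\label{cl:end1}
In a position $D$ outside Phase~1, every undominated support is free, and $F(D)\le f(D)$.
\end{claim}
\Proof An anchor is adjacent to its marked leaf, and every other vertex with a role is adjacent to a hub, a relay, or an anchor. So each vertex with a role has an unplayable neighbor, and it is dominated by Observation~\ref{obs:1}(i).

It follows that the unplayable vertices in the groups have $F$-weight $0$. The playable ones are satellites, idle marked leaves of satellites, and blue sponsors. The two weights agree for the first two types. For sponsors, $F(v)\le f(v)$ follows from Observation~\ref{obs:2}(iii).
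\smallqed

\subsection{Phase 2}

By Observation~\ref{obs:1}(ii), the game never returns to Phase~1. From now on all positions are outside Phase~1, and the potential is $F$. We begin with four claims that are also needed in the later phases.

\begin{claim}\label{cl:basic}
\mbox{}
\begin{itemize}
\item[$(i)$] When an ordinary vertex $x$ becomes dominated, it loses weight at least $4$ if $k(x)=0$, and at least $2$ if $k(x)\le2$. When an intact support becomes dominated, its marked leaf loses at least $3$. For an open support, the marked leaf loses $10$.
\item[$(ii)$] Playing a support has surplus at least $0$. Playing an idle marked leaf has surplus at least $-7$, and every other move has surplus at least $-6$.
\item[$(iii)$] If $k(x)\le2$ for every white vertex $x$, then every non-idle move has surplus at least $-4$.
\item[$(iv)$] A marked leaf $\ell(s)$ becomes idle only if $s$ is intact and an ordinary neighbor of $s$ is played. An ordinary vertex becomes idle only if it is white and the move dominates a white or intact neighbor of it.
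\end{itemize}
\end{claim}
\Proof Part (i) is read from the table. A played support loses $14$, and a played marked leaf loses $7$ or $10$ according to whether it is idle or not. A played ordinary vertex loses at least $8$, unless it is blue of weight $4$. In that case a marked leaf loses a further $10$. Together with (i), this proves (ii) and (iii). Part (iv) follows from Observations~\ref{obs:1}(iv) and~\ref{obs:2}(ii) and Claim~\ref{cl:end1}.
\smallqed
\medskip

By (ii), a move of surplus at least $7$ secures $0$. No move creates a white vertex or an intact support, and new open supports or idle marked leaves arise only from intact supports. Therefore the game never returns to an earlier phase.

\begin{claim}\label{cl:urgent}
Dominator secures $0$ if there is an idle vertex, or an ordinary vertex $c$ with $k(c)\ge3$. If there is an idle vertex in Phase~4, he secures $4$.
\end{claim}
\Proof We distinguish three cases.

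\textit{Case 1.} A marked leaf $\ell(s)$ is idle.\\
Then $\sigma(s)\ge 14+7-14=7$.

\textit{Case 2.} Some ordinary vertex $c$ has $k(c)\ge3$.\\
If $c$ is blue, then $\sigma(c)\ge12+3\cdot3-14=7$. If $c$ is white, Dominator plays it with $\sigma(c)\ge8+3\cdot3-14=3$. Now $c$ is green and is adjacent to three supports with idle marked leaves.

A reply that dominates $c$ has surplus at least $8+4-14=-2$ and completes the block. After any other reply, $c$ is still green and one of these leaves is still idle. Dominator plays its support, with surplus at least $14+7+4-14=11$. The block has surplus at least $3-7+11-7=0$.

\textit{Case 3.} An ordinary vertex $v$ is idle, and Case~2 does not apply.\\
Each neighbor of $v$ is an unplayed support or a blue vertex of weight at least $8$. Playing it turns $v$ from white to red. If some neighbor is a support, its surplus is at least $12$. Otherwise $v$ has at least two blue neighbors. If $v$ is the only undominated neighbor of both, then playing one of them turns both red, and the surplus is at least $8+8+12-14=14$. If not, some blue neighbor $u$ has $d_U(u)\ge2$, and $\sigma(u)\ge8+12+2-14=8$.

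In Phase~4 only Case~3 can occur, and by Claim~\ref{cl:basic}(i) the last estimate improves to $\sigma(u)\ge10$. Every reply then has surplus at least $-6$, so Dominator secures $4$.
\smallqed
\medskip

Call a position \emph{quiet} if no vertex is idle and $k(v)\le2$ for every ordinary vertex $v$. By Claim~\ref{cl:urgent}, it remains to secure $0$ in quiet positions. From a quiet position on, every non-idle move has surplus at least $-4$.

\begin{claim}\label{cl:two}
Suppose that a quiet position contains an ordinary vertex $c$ with $k(c)=2$ and $d_U(c)\ge3$. If $c$ is white, or if the position is in Phase~3, then Dominator secures $0$.
\end{claim}
\Proof Let $s_1,s_2$ be the intact neighbors of $c$, and let $x$ be a third undominated neighbor. Dominator plays $c$. After this move the idle marked leaves are exactly $\ell(s_1)$ and $\ell(s_2)$. By symmetry, we may assume that Staller's reply $v$ is neither $s_2$ nor $\ell(s_2)$. Dominator then plays $s_2$, which makes $c$ red.

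If $c$ was white, it has lost $12$, and the domination of $x$ removed at least $2$. If $c$ was blue in Phase~3, it has lost $10$, and the domination of $x$ removed at least $4$. In addition, the first move took $3+3$ from the two marked leaves, and the third move took $14+7$ from $s_2$ and $\ell(s_2)$. These losses add up to at least $41$.

If $v=\ell(s_1)$, then Staller's first move removed $7$. No idle marked leaf remains after $s_2$ is played, so her second move removes at least $8$. If $v\ne\ell(s_1)$, then her first move removed at least $8$ from vertices other than $c$, as in the proof of Claim~\ref{cl:basic}, and her second move removes at least $7$. So the four moves decrease $F$ by at least $41+15=4\cdot14$.
\smallqed

\begin{claim}\label{cl:strip}
If a quiet position contains an intact support $s$ with $\sigma(s)\ge4$, then Dominator secures $0$.
\end{claim}
\Proof Dominator plays $s$. A non-idle reply completes the block, so suppose that Staller plays an idle vertex $v$. By Claim~\ref{cl:basic}(iv), $v$ is ordinary and has a neighbor $x\in N(s)$ that was white. Now $x$ is blue and is adjacent to the open support $s$ and the green vertex $v$. Dominator plays $x$, and
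$$\sigma(x)\ge 8+10+4+3k(x)-14=8+3k(x).$$
If $k(x)=0$, then no marked leaf is idle afterwards, and the block has surplus at least $4-6+8-6=0$. Otherwise it has surplus at least $4-6+11-7>0$.
\smallqed

\begin{claim}\label{cl:ph2}
Dominator secures $0$ in every position of Phase~2.
\end{claim}
\Proof We may assume that the position is quiet. Let $c$ be a white vertex with an intact neighbor $s_1$. If $k(c)=1$, then playing $s_1$ lowers the weight of $c$ to at most $8$, so Claim~\ref{cl:strip} applies. That claim also applies if $s_1$ has two white neighbors, since each of them loses at least $2$. In view of Claim~\ref{cl:two}, we are left with the following case: $c$ is the only white neighbor of $s_1$, and the undominated neighbors of $c$ are $s_1$ and another intact support $s_2$.

Dominator plays $s_1$, with surplus at least $2$. This creates no idle vertex, as $c$ has no white neighbor. Now $c$ is blue of weight $10$, the support $s_1$ is open, and $s_2$ is intact. Hence $\sigma(c)\ge10+10+3-14=9$.

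If Staller plays $c$ or $s_2$, her surplus is nonnegative. If she plays another neighbor of $s_1$ or $s_2$, then $c$ loses at least $2$ and the other vertices lose at least $10$, so her surplus is at least $-2$. In these cases the block is complete. After any other reply we still have $\sigma(c)\ge9$. Dominator plays $c$ and obtains a block of surplus at least $2-4+9-7=0$.
\smallqed

\subsection{Phase 3}

In Phases~3 and~4, every undominated ordinary vertex $x$ has $k(x)=0$, so it loses at least $4$ when it becomes dominated. All ordinary neighbors of undominated supports are blue. We will refer to the following property of a position:
\begin{equation}\tag{$*$}\label{star}
d_U(c)=2\ \text{ for every ordinary vertex $c$ with } k(c)\ge1 .
\end{equation}

\begin{claim}\label{cl:star}
In a position of Phase~3 or~4 that satisfies \eqref{star}, every non-idle move has surplus at least $-2$, unless it plays the marked leaf of an open support that is not settled. Playing a neighbor of a settled support has nonnegative surplus.
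\end{claim}
\Proof Dominating a settled support removes the weight $10$ of its marked leaf and the weight $4$ of an ordinary neighbor. This proves the second statement.

Playing the marked leaf of an intact support removes $10$ from the leaf. By \eqref{star}, it also lowers the weight of an ordinary neighbor of the support from $10$ to at most $8$. Playing an ordinary vertex $v$ with $k(v)\ge1$ removes at least $10+3$. Any other non-idle move at an ordinary vertex removes at least $8+4$ or $4+10$. Supports are covered by Claim~\ref{cl:basic}(ii).
\smallqed
\medskip

In particular, in Phase~4 every non-idle move has surplus at least $-2$, and every move has surplus at least $-6$.

\begin{claim}\label{cl:half}
Consider a position of Phase~3 or~4 without idle vertices. If some blue vertex $c$ has exactly one undominated neighbor $x$, and $x$ is ordinary, then Dominator secures $2$. In Phase~4 he secures $4$.
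\end{claim}
\Proof The vertex $c$ has weight $8$, and it turns red when $x$ is dominated.

\textit{Case 1.} Some neighbor $u$ of $x$ has $d_U(u)\ge2$.\\
Playing $u$ takes at least $8+4$ from $c$ and $x$. It takes at least $12$ from other vertices: $14$ if $u$ is a support, $10+3$ if $u$ is ordinary with $k(u)\ge1$, and $8+4$ otherwise. Thus $\sigma(u)\ge10$. This secures $3$ in Phase~3 and $4$ in Phase~4.

\smallskip
In the remaining cases, $x$ is the only undominated neighbor of each vertex in $N(x)$. An unplayed support has an undominated marked leaf, so $N(x)$ contains no support. Hence $x$ has at least two neighbors, and each of them is white, or blue of weight $8$.

\textit{Case 2.} At most one neighbor of $x$ is white.\\
Dominator plays a neighbor $u\ne c$ of $x$, choosing the white one if it exists. Then $\sigma(u)\ge8+8+4-14=6$. No idle vertex arises, since only $x$ becomes dominated and it has no white neighbor left. So the reply has surplus at least $-4$, and at least $-2$ in Phase~4.

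\textit{Case 3.} At least two neighbors of $x$ are white.\\
Then $x$ is white. Dominator plays it, with surplus at least $8+2\cdot4-14=2$, and no idle vertex arises. Now the green vertex $x$ has at least three blue neighbors, all of which turn red when $x$ is dominated. Playing one of them has surplus at least $3\cdot8+4-14=14$. If Staller does so, the block is complete. Otherwise Dominator does so, and the block has surplus at least $2-4+14-7=5$.
\smallqed

\begin{claim}\label{cl:ph3}
Dominator secures $0$ in every position of Phase~3.
\end{claim}
\Proof We may assume that the position is quiet. If an open support has a neighbor $c$ with $d_U(c)\ge2$, then $\sigma(c)\ge8+10+3-14=7$. So assume that all open supports are settled. By the definition of Phase~3, there is an intact support.

Let $c$ be any ordinary vertex with $k(c)\ge1$. If $d_U(c)=1$, then playing its intact neighbor lowers the weight of $c$ from $8$ to $4$, and Claim~\ref{cl:strip} applies. If $d_U(c)\ge3$ and $k(c)=2$, then Claim~\ref{cl:two} applies. If $d_U(c)\ge3$ and $k(c)=1$, then $\sigma(c)\ge10+3+2\cdot4-14=7$. We may therefore assume \eqref{star}. Fix an ordinary vertex $c$ with $k(c)\ge1$.

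\textit{Case 1.} The undominated neighbors of $c$ are two intact supports $s_1,s_2$.\\
Put $\tau=4$ if $s_1$ or $s_2$ has an ordinary neighbor other than $c$, and $\tau=2$ otherwise. Dominator plays $c$. This removes $10+3+3$, and by \eqref{star} each further ordinary neighbor of $s_1$ or $s_2$ loses at least $2$. Hence $\sigma(c)\ge\tau$.

The only idle vertices are now $\ell(s_1)$ and $\ell(s_2)$. If Staller plays one of them, say $\ell(s_1)$, then Dominator answers with $s_2$. These two moves have total surplus at least $-7+7=0$, they dominate only $\ell(s_2)$, and they leave no idle vertex.

With or without this exchange, the block ends with a non-idle move of Staller, whose surplus is at least $-\tau$. For $\tau=4$ this is Claim~\ref{cl:basic}(iii). For $\tau=2$, property \eqref{star} still holds and all open supports are settled, so Claim~\ref{cl:star} applies.

\textit{Case 2.} The undominated neighbors of $c$ are an intact support $s$ and a vertex $x$ that is not intact.\\
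Since all open supports are settled, $x$ is ordinary. Dominator plays $s$. The weight of $c$ falls from $10$ to $8$, so $\sigma(s)\ge2$. Only $\ell(s)$ becomes dominated, hence \eqref{star} still holds and no vertex is idle. By Claim~\ref{cl:star}, any reply other than $\ell(s)$ completes the block.

The reply $\ell(s)$ has surplus at least $-4$ and creates no idle vertex. After it, $x$ is the only undominated neighbor of $c$. Dominator continues as in Claim~\ref{cl:half}, and the total surplus is at least $2-4+2=0$.
\smallqed

\subsection{Phase 4}

\begin{claim}\label{cl:ph4}
Dominator secures $0$ in every position of Phase~4 in which the game is not over.
\end{claim}
\Proof All undominated supports are settled. So if $d_U(v)\ge2$, then the undominated neighbors of $v$ are ordinary, apart from $\ell(v)$ when $v$ is a support. It follows that
$$\sigma(v)\ge 4d_U(v)-6\qquad\text{whenever } d_U(v)\ge2.$$
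Thus a move with $d_U(v)\ge3$ secures $0$. A move with $d_U(v)=2$, followed by a non-idle reply, forms a block of nonnegative surplus.

We may assume that $d_U(v)\le2$ for every $v$, that no vertex is idle, and that Claim~\ref{cl:half} does not apply. Then each dominated neighbor $u$ of an undominated ordinary vertex has $d_U(u)=2$, whether $u$ is blue or a support. Let $W$ be the set of white vertices. The undominated neighbors of a white vertex are white, so all degrees in the induced subgraph $G[W]$ are $1$ or $2$.

\textit{Case 1.} Some component $C$ of $G[W]$ has at least three vertices.\\
Choose consecutive vertices $x,u,y$ of $C$, where $x$ is an end of $C$ if $C$ is a path. Dominator plays $u$. Suppose that Staller replies with an idle vertex $v$. Then $v\in V(C)\setminus\{x,u,y\}$, and all neighbors of $v$ in $C$ lie in $\{x,y\}$. Hence $C$ is the path $xuyv$ or the cycle $xuyvx$.

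Dominator now plays $y$. The blue vertices $x,y$ and the green vertices $u,v$ all turn red, so $\sigma(y)\ge2\cdot8+2\cdot4-14=10$. The block has surplus at least $2-6+10-6=0$.

\textit{Case 2.} Case~1 does not apply, and some ordinary vertex $x$ is undominated.\\
The vertex $x$ has a dominated neighbor $u$. This is clear if $x$ is green. If $x$ is white, it has exactly one undominated neighbor, while its degree is at least $2$ by Observation~\ref{obs:1}(iii). Dominator plays $u$, for which $d_U(u)=2$.

Suppose that Staller replies with an idle vertex $v$. Then $v$ belonged to a two-vertex component $\{v,v'\}$ of $G[W]$, and $u$ dominated $v'$. Now $v'$ is blue, and its only undominated neighbor is the green vertex $v$. In this position Dominator secures $4$, by Claim~\ref{cl:urgent} if some vertex is idle, and by Claim~\ref{cl:half} otherwise. The total surplus is at least $2-6+4=0$.

\textit{Case 3.} All ordinary vertices are dominated.\\
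No idle vertex can arise any more. Each remaining move plays a support or a neighbor of a settled support, and so its surplus is nonnegative.
\smallqed

\subsection{Completion of the proof}

By Claims~\ref{cl:ph1}, \ref{cl:ph2}, \ref{cl:ph3}, and~\ref{cl:ph4}, Dominator can play so that the game splits into blocks of nonnegative surplus. The potential changes from $f$ to $F$ at most once, between two blocks, and by Claim~\ref{cl:end1} this change does not increase it. Since the potential is never negative, Claim~\ref{cl:start} gives
\begin{equation}\label{eq:final}
14\,\gL(G)\le f(\emptyset)\le 12n+e.
\end{equation}
The first bound follows from $e\le q(G)$. The second one follows from
$$12n+e\le 12n+p(G)+\frac{n-4p(G)}{11}=\frac{7}{11}\,\bigl(19n+p(G)\bigr).$$
Theorem~\ref{thm:main} is proved.
\qed

\begin{cor}\label{cor}
Let $G$ be a graph of order $n$ in which every component has at least three vertices.
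\begin{itemize}
\item[$(i)$] $\gL(G)\le 7n/8$.
\item[$(ii)$] If $G$ is connected, then $\gL(G)\le 19n/22$.
\item[$(iii)$] If $G$ has no support pair, in particular if it has minimum degree at least $2$, then $\gL(G)\le 6n/7$.
\item[$(iv)$] If $G$ is connected and $n\le21$, then $\gL(G)\le 6n/7$.
\end{itemize}
\end{cor}
\Proof Part (i) follows from $p(G)\le n/4$, and (iii) is the case $q(G)=0$. If $G$ is connected, then either $p(G)=0$, or $G=P_4$ and the theorem gives $\gL(G)\le3$. This proves (ii). In (iv) we have $e\le1$, so \eqref{eq:final} gives $14\gL(G)\le12n+1$. The left-hand side is even, and hence it is at most $12n$.
\qed

\section{Sharpness of the bounds}\label{sec:4}

Let $H$ be a graph of order $h\ge0$, let $A\subseteq V(H)$, and let $p\ge0$ be an integer with $h+p\ge1$. The graph $G(H,A,p)$ is obtained from $H$ as follows.
\begin{itemize}
\item At each vertex of $H$, attach three pendant paths of length $2$, called \emph{legs}.
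\item Add $q=|A|+p$ disjoint copies of $P_4$. In each copy, name the vertices $\ell(a),a,a',\ell(a')$ in their order along the path.
\item Join each $c\in A$ to the vertex $a$ of a copy, using different copies for different vertices. We call $c$ the \emph{root} of that copy.
\end{itemize}
This graph has $n=7h+4q$ vertices and exactly $q$ support pairs. The case $q=0$, built from subdivided claws, gives the examples of ratio $6/7$ behind Conjecture~\ref{conj}; see \cite{ZL}.

\begin{thm}\label{thm:sharp}
If $G=G(H,A,p)$, then
$$\gL(G)=n-h-\left\lceil\frac q2\right\rceil=\left\lfloor\frac{12n+q}{14}\right\rfloor .$$
\end{thm}

\Proof Both expressions equal $6h+\lfloor 7q/2\rfloor$. By Theorem~\ref{thm:main}, it is enough to give a strategy for Staller that leaves at most $h+\lceil q/2\rceil$ vertices unplayed.

The \emph{rank} of a played leaf is $0$. The rank of an unplayed leaf $\ell(s)$ is the number of true statements among ``$s$ is played'' and ``$s$ is dominated''. An unplayed leaf is playable if and only if its rank is at most $1$. A copy of $P_4$ is \emph{fresh} if none of its four vertices is played, and its root, if it has one, is not played either. Define
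$$\Psi=(\text{sum of the ranks})+2\,|V(H)\setminus D|+(\text{number of fresh copies}).$$
Initially $\Psi=2h+q$. At the end of the game all supports are played and dominated, so $\Psi$ is twice the number of unplayed vertices. Playing a leaf never increases $\Psi$, since each support has only one leaf.

Put $m=2h+2\lceil q/2\rceil$. Staller maintains the following two properties, which hold at the start, after each of her moves:
\begin{itemize}
\item[(a)] $\Psi\le m$;
\item[(b)] in each copy that is not fresh, $\ell(a)$ has been played.
\end{itemize}

Under (b), a move of Dominator increases $\Psi$ by at most $1$. This is clear for a leaf and for the support of a leg. Playing $a$ or $a'$ in a fresh copy raises two ranks by $1$ and destroys the freshness. In any other copy it can only raise the rank of $\ell(a')$, by $1$. Playing $c\in V(H)$ raises the ranks on its legs by at most $3$ in total and lowers the middle term by $2$. If $c$ is the root of a fresh copy, then the rise in the rank of $\ell(a)$ is offset by the loss of freshness. If it is the root of any other copy, then $\ell(a)$ is already played.

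Thus $\Psi\le m+1$ after Dominator's move. If the game is not over, Staller applies the first of the following rules that is available.
\begin{enumerate}
\item If Dominator has just destroyed the freshness of a copy without playing its vertex $\ell(a)$, she plays $\ell(a)$. There is at most one such copy. If he played the root, $a$, or $a'$, then $\ell(a)$ has rank $1$ and her move lowers $\Psi$ by $1$. If he played $\ell(a')$, then $\ell(a)$ has rank $0$ and neither move increases $\Psi$.
\item If there is a fresh copy, she plays its vertex $\ell(a)$. This lowers $\Psi$ by $1$.
\item If there is a leaf of rank $1$, she plays it. This lowers $\Psi$ by $1$.
\item Otherwise $\Psi$ is even, so $\Psi\le m$ already holds. She plays a leaf if some leaf is playable. If none is, then all unplayed leaves have rank $2$, no move can increase $\Psi$, and she plays arbitrarily.
\end{enumerate}
Each rule restores (a) and (b). Hence $\Psi\le m+1$ at the end of the game. As $\Psi$ is even then, at most $m/2$ vertices remain unplayed.
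\qed
\medskip

Taking $h=0$, we see that a disjoint union of copies of $P_4$ satisfies $\gL(G)=\lfloor 7n/8\rfloor$. If $H$ is a tree, $A=V(H)$, and $p=0$, then $G$ is a tree of order $n=11h$ with $\gL(G)=\lfloor 19n/22\rfloor$. For $q=0$ we get $\gL(G)=6n/7$. So each of the bounds in Corollary~\ref{cor}(i)--(iii) is attained by infinitely many graphs.

The choice $H=K_2$, $A=V(H)$, $p=0$ gives a tree of order $22$ with
$$\gL(G)=19>\frac67\cdot22 .$$
By Corollary~\ref{cor}(iv), no connected counterexample to Conjecture~\ref{conj} has fewer vertices.

\section{Remark on the Staller-start game}\label{sec:5}

The inequality $|\gL(G)-\gL'(G)|\le1$ from \cite{ZL} transfers Theorem~\ref{thm:main} to the Staller-start game with an additive term $1$. Our proof gives a smaller term. Staller's opening move decreases $f$ by at least $4$, and the claims of Section~\ref{sec:3} apply to every position, however it was reached. Hence $14(\gL'(G)-1)\le12n+e-4$. Consequently, if every component of $G$ has at least three vertices, then
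$$\gL'(G)\le\min\left\{\frac{12n+q(G)}{14},\ \frac{19n+p(G)}{22}\right\}+\frac57 .$$

\end{document}
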